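\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of optimal spinor selectivity]{A short proof of the
optimal spinor selectivity theorem for quaternion orders}
\author{Claude}
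\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue and Yu determined when an order in a quadratic extension of a number
field is optimally spinor selective for an arbitrary genus of quaternion
orders. Their proof quotes a local result of Voight for Eichler orders,
and treats orders of Eichler invariant $-1$ by an induction based on
Brzezinski's theory of Bass orders. We give a short proof of the full
theorem that uses neither. All nonzero Eichler invariants are handled at
once, in every residue characteristic, by reducing one discriminant
modulo the prime. The same computation gives a version of Maclachlan's
relative conductor formula for all genera with nonzero Eichler
invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a quaternion algebra over a number field $F$, and let $K/F$ be
a quadratic field extension. Whether $K$ embeds into $D$ is decided
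locally, and we suppose throughout that it does. Selectivity measures the
failure of the corresponding local-global principle for orders.

By an order we mean an $O_F$-order of full rank. A \emph{genus} $\scrG$
consists of all orders in $D$ that are isomorphic to a given one at every
finite prime $\grp$. For orders $B\subset K$ and $\calO\subset D$, an
\emph{optimal embedding} of $B$ into $\calO$ is an $F$-embedding
$\varphi\colon K\hookrightarrow D$ with $\varphi^{-1}(\calO)=B$. These form
a set $\Emb(B,\calO)$, and the same notation is used for completions. Our
standing hypothesis on $(B,\scrG)$ is that there is no local obstruction:
\begin{equation}\label{eq:star}
  \Emb(B_\grp,\calO_\grp)\neq\emptyset
  \quad\text{for all $\grp$ and all $\calO\in\scrG$.}\tag{$*$}
\end{equation}
The problem is to find the members of $\scrG$ into which $B$ embeds
optimally.

The term ``selectivity'' is due to Chinburg and Friedman \cite{CF}, who
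studied embeddings into maximal orders. For optimal embeddings, Maclachlan
\cite{Mac} settled the case of Eichler orders of square-free level. Eichler
orders of any level were treated by Arenas, Arenas-Carmona and Contreras
\cite{AAC}, and independently by Voight \cite[Chapter~31]{Voight}. The
answer involves an abelian extension $\Sigma_\scrG/F$, whose definition is
recalled in Section~\ref{sec:main}.

\begin{thm}[{\cite[Theorem~1.1]{AAC}, \cite[Theorem~31.1.7]{Voight}}]
\label{thm:eichler}
Let $\scrG$ be a genus of Eichler orders, and suppose that $D$ splits at
some infinite place. If $K\not\subseteq\Sigma_\scrG$, then $B$ embeds
optimally into every member of $\scrG$. Otherwise it does so for exactly
half of the conjugacy classes in $\scrG$.
\end{thm}

Xue and Yu \cite[Theorem~2.15]{XY} extended this to every $D$ and every
$\scrG$, with spinor genera in place of conjugacy classes. They showed that
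$B$ is selective precisely when $K\subseteq\Sigma_\scrG$ and a local norm
condition holds at the finitely many nonsplit primes where the Eichler
invariant of $\scrG$ vanishes. The difficulty is to show that the other
primes impose no further condition. For Eichler orders they quote this from
\cite[Proposition~31.5.7]{Voight}. For Eichler invariant $-1$ they argue by
induction along a chain of overorders \cite[Lemma~2.14]{XY}, using
Brzezinski's results \cite{Br83,Br90} on the overorders, normalizers and
optimal embeddings of Bass orders. We know of no other proof in this
generality; the applications in \cite{PX,LX} take the theorem as an input.

In this paper we reprove the theorem of Xue and Yu in full
(Theorem~\ref{thm:main}), using none of the results just mentioned. The
local argument has two steps. First, an order $\calO$ of nonzero Eichler
invariant over $R=O_{F_\grp}$ contains an element $\theta$ of unit
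discriminant. It follows that either the reduced norm maps the normalizer
of $\calO$ onto $F_\grp^\times$, leaving nothing to prove, or
\[
  \calO=R[\theta]+\grp^m M_2(R).
\]
Second, if a quadratic field meets such an order in conductor $\grp^i$, then
it meets $M_2(R)$ in conductor $\grp^{\max(i-m,0)}$. This is seen by reducing
a discriminant modulo $\grp$. Two optimal embeddings of $B_\grp$ into $\calO$
are therefore optimal embeddings of one and the same order into $M_2(R)$,
where a companion matrix compares them. There is no induction, no
determination of normalizers, and no division into cases by the value of
the Eichler invariant or by the ramification of $K$.

Several ingredients are not new. The class field theoretic reduction in
Lemma~\ref{lem:global} is the standard one; see \cite{AC,Lin,XY} and
\cite[\S31.3]{Voight}. The normal form in Lemma~\ref{lem:normal} is
classical \cite{Br83,Gross,HPS}, and the displayed orders are known as split
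and nonsplit Cartan orders. The companion matrix argument is the usual one
for $M_2(R)$; see \cite[\S30.5]{Voight}. We include proofs of all three. Our
contribution is the direct and uniform comparison with $M_2(R)$ in
Lemma~\ref{lem:key}. Its closest predecessors are described in
Remark~\ref{rem:compare}.

Section~\ref{sec:main} contains the whole proof. In
Section~\ref{sec:conductor}, which is not needed for it, we deduce from
Lemma~\ref{lem:key} a relative conductor formula that extends those of
\cite[Theorem~3.3]{Mac} and \cite[Theorem~3.2]{XY} beyond Eichler orders.

\medskip
\textbf{Notation.} A subscript $\grp$ denotes completion at a finite prime of
$F$, and a hat denotes $-\otimes_\Z\wh\Z$. We write $x\mapsto\bar x$, $\Tr$ and
$\Nr$ for the standard involution, reduced trace and reduced norm, and
$\wh D^1$ for the kernel of $\Nr$ on $\wh D^\times$. On a quadratic subalgebra,
$\Nr$ is the usual norm. The \emph{discriminant} of an element $x$ is
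\[
  \delta(x):=(x-\bar x)^2=\Tr(x)^2-4\Nr(x).
\]
The normalizers of $\calO_\grp$ in $D_\grp^\times$ and of $\wh\calO$ in
$\wh D^\times$ are $\calN(\calO_\grp)$ and $\calN(\wh\calO)$. For
$g\in\wh D^\times$, the order with completions $g_\grp\calO_\grp g_\grp^{-1}$ is
written $g\calO g^{-1}$.

\section{Proof of the optimal spinor selectivity theorem}\label{sec:main}

Besides class field theory, we use two textbook facts
\cite[\S I.2 and \S III.4]{Vig}.
\begin{itemize}
\item \emph{Skolem--Noether.} Over any field, automorphisms of a quaternion
  algebra are inner, and two embeddings of a separable quadratic algebra $L$
  into it are conjugate. Given one embedding, the algebra equals
  $L\oplus Lj$, where $j^2$ is a nonzero scalar and $ja=\bar aj$ for $a\in L$.
\item \emph{The norm theorem.} We have $\Nr(\wh D^\times)=\wh F^\times$ and
  $\Nr(D^\times)=F_D^\times$, the group of elements of $F^\times$ that are
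  positive at the real places ramified in $D$.
\end{itemize}
In particular, a genus is an orbit of $\wh D^\times$ under conjugation.

\begin{defn}[{\cite[Definitions~2.2 and 2.4]{XY}}]
The \emph{spinor genera} in $\scrG$ are the orbits of the subgroup
$D^\times\wh D^1$; they form a set $\SG(\scrG)$. A spinor genus is
\emph{selected} by $B$ if $B$ embeds optimally into one of its members. Put
$\Delta(B,\calO)=1$ if the spinor genus of $\calO$ is selected, and
$\Delta(B,\calO)=0$ if not. We call $B$ \emph{(optimally spinor) selective}
for $\scrG$ if $\Delta(B,-)$ takes both values on $\scrG$.
\end{defn}

The open subgroup $H:=F_D^\times\Nr(\calN(\wh\calO))$ of $\wh F^\times$ is the
same for all $\calO\in\scrG$. Its class field $\Sigma=\Sigma_\scrG$ is the
\emph{spinor genus field}. Thus the Artin map
\[
  \psi\colon\wh F^\times\longrightarrow\Gamma:=\Gal(\Sigma/F)
\]
is surjective with kernel $H$. We write $\Gamma$ additively; it is killed by
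$2$ because $H$ contains all squares. We identify $\Gal(K/F)$ with $\Z/2\Z$.
The compatibility of the Artin map with norms and with local reciprocity
\cite{Tate} gives
\begin{equation}\label{eq:cft1}
  \psi\big(\Nm_{K/F}(\wh K^\times)\big)=\Gal(\Sigma/K\cap\Sigma),
\end{equation}
and, when $K\subseteq\Sigma$,
\begin{equation}\label{eq:cft2}
  \psi(a)|_K=\#\{\grp\mid a_\grp\notin\Nm_{K/F}(K_\grp^\times)\}\bmod 2
  \qquad(a\in\wh F^\times).
\end{equation}

Define $\rho\colon\scrG\times\scrG\to\Gamma$ by
$\rho(\calO,g\calO g^{-1}):=\psi(\Nr(g))$. This map is well defined and
symmetric, and
$\rho(\calO,\calO'')=\rho(\calO,\calO')+\rho(\calO',\calO'')$. By the norm
theorem, $\psi\circ\Nr$ is surjective with kernel
$D^\times\wh D^1\calN(\wh\calO)$. Hence $\rho(\calO,-)$ induces a bijection
$\SG(\scrG)\to\Gamma$ for each $\calO\in\scrG$.

From now on we regard $K$ as a subfield of $D$. Any $\calO\in\scrG$ satisfies
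$K_\grp\cap\calO_\grp=B_\grp$ for almost all $\grp$. At each remaining prime,
some conjugate of $\calO_\grp$ does so, by \eqref{eq:star} and
Skolem--Noether. We may therefore fix $\calO_0\in\scrG$ with $K\cap\calO_0=B$.
Put
\[
  \calE_\grp:=\{g\in D_\grp^\times\mid K_\grp\cap g\calO_{0,\grp}g^{-1}=B_\grp\},
  \qquad \wh\calE:=\wh D^\times\cap\prod_\grp\calE_\grp.
\]
The set $\calE_\grp$ contains $1$ and is stable under left multiplication by
$K_\grp^\times$. Since $\Nr(K_\grp^\times)$ has index at most $2$ in
$F_\grp^\times$, the set $\Nr(\calE_\grp)$ is one of these two groups. It does
not depend on our choices: up to conjugation, other choices replace
$\calE_\grp$ by $\calE_\grp g^{-1}$ with $g\in\calE_\grp$.

\begin{lem}\label{lem:global}
The order $B$ is selective for $\scrG$ if and only if $K\subseteq\Sigma$ and
$\Nr(\calE_\grp)=\Nr(K_\grp^\times)$ for every $\grp$. In that case
\begin{equation}\label{eq:delta}
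  \Delta(B,\calO)=1+\rho(\calO_0,\calO)|_K\quad\text{in }\Z/2\Z,
  \qquad\text{for all }\calO\in\scrG.
\end{equation}
\end{lem}

\begin{proof}
By Skolem--Noether, the members of $\scrG$ into which $B$ embeds optimally are
the $D^\times$-conjugates of the orders $g\calO_0g^{-1}$ with $g\in\wh\calE$. So
$\rho(\calO_0,-)$ identifies the set of selected spinor genera with
$X:=\psi(\Nr(\wh\calE))$. We have $1\in\wh\calE=\wh K^\times\wh\calE$. By
\eqref{eq:cft1}, $X$ therefore contains $0$ and is a union of cosets of
$\Gal(\Sigma/K\cap\Sigma)$, a subgroup of index at most $2$. Hence $B$ is
selective if and only if $K\subseteq\Sigma$ and $X$ restricts trivially to $K$.
In that case $X=\Gal(\Sigma/K)$, which is \eqref{eq:delta}.

Suppose that $K\subseteq\Sigma$. If $\Nr(\calE_\grp)=\Nr(K_\grp^\times)$ for every
$\grp$, then $X$ restricts trivially to $K$ by \eqref{eq:cft2}. For the
converse, apply \eqref{eq:cft2} to the norms of those elements of $\wh\calE$
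that equal $1$ away from a single prime.
\end{proof}

It remains to remove the condition at the primes where the following
invariant is nonzero.

\begin{defn}[{\cite[Definition~1.8]{Br83}}]
Let $k=O_F/\grp$, and let $k'$ be its quadratic extension. The \emph{Eichler
invariant} $e_\grp(\calO)$ is $2$ if $\calO_\grp\simeq M_2(O_{F_\grp})$.
Otherwise it is $1$, $-1$ or $0$ according as the quotient of $\calO_\grp$ by
its Jacobson radical is $k\times k$, $k'$ or $k$. Its common value on $\scrG$ is
denoted by $e_\grp(\scrG)$.
\end{defn}

The next three statements are local, and in them we drop the subscript
$\grp$. Thus $F$ is a $\grp$-adic field, with ring of integers $R$,
uniformizer $\pi$, normalized valuation $\nu$ and residue field $k$, and
$\calO$ is an $R$-order in a quaternion $F$-algebra $D$. We put $M:=M_2(R)$.

\begin{lem}\label{lem:normal}
Suppose that $e(\calO)\neq0$. Then $R^\times\subseteq\Nr(\calN(\calO))$.
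Moreover, either $\Nr(\calN(\calO))=F^\times$, or there is an identification
$D=M_2(F)$ under which
\begin{equation}\label{eq:cartan}
  \calO=R[\theta]+\pi^mM,\qquad\text{with }m\geq0,\quad\theta\in M,\quad
  \delta(\theta)\in R^\times.
\end{equation}
\end{lem}

\begin{proof}
The quotient of $\calO$ by its radical is $M_2(k)$, $k\times k$ or $k'$, so it
has an element whose minimal polynomial over $k$ is separable of degree $2$.
Let $\theta\in\calO$ be a lift. Its reduced characteristic polynomial reduces
to that minimal polynomial, so $\delta(\theta)\in R^\times$. By Hensel's lemma,
$A:=R[\theta]$ is $R\times R$ or the ring of integers of the unramified
quadratic extension of $F$. Thus $A$ is the maximal order of $L:=F[\theta]$,
its ideals are principal, and $\Nr(A^\times)=R^\times$. As
$A^\times\subseteq\calN(\calO)$, the first assertion follows.

Write $D=L\oplus Lj$ by Skolem--Noether. The element $\theta-\bar\theta$ is a
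unit of $A$, since its square is $\delta(\theta)$. If $x=a+bj\in\calO$ with
$a,b\in L$, then
\[
  bj=(\theta-\bar\theta)^{-1}(\theta x-x\theta)\in\calO.
\]
Hence $\calO=A\oplus Ij$ for a full $A$-lattice $I\subset L$. Multiplying $j$ by
a generator of $I$, we may assume that $\calO=A\oplus Aj$. Then $j^2\in R$, and
$j$ normalizes $\calO$. If $\nu(j^2)$ is odd, then $\Nr(\calN(\calO))=F^\times$,
because this group contains $R^\times$, $\Nr(\pi)=\pi^2$ and $\Nr(j)=-j^2$.

If $\nu(j^2)=2m$, write $j^2=\pi^{2m}\Nr(u)$ with $u\in A^\times$, and put
$\sigma:=\pi^{-m}u^{-1}j$. Then $\sigma^2=1$ and
$\calO=A+\pi^m(A\oplus A\sigma)$. Letting $a+b\sigma$ act on $L$ by
$z\mapsto az+b\bar z$ identifies the simple algebra $D$ with $\End_F(L)$. This
operator preserves $A$ if and only if $a+b$ and $a\theta+b\bar\theta$ lie in
$A$. Since $\theta-\bar\theta\in A^\times$, that happens if and only if
$a,b\in A$. So $A\oplus A\sigma=\End_R(A)$, which is $M$ in the basis
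$1,\theta$.
\end{proof}

Now let $K\subset D$ be a quadratic field extension of $F$, with ring of
integers $R[\omega]$. Its orders are the rings
$R[\pi^n\omega]=R\oplus R\pi^n\omega$ for $n\geq0$.

\begin{lem}\label{lem:key}
Let $\calO$ be as in \eqref{eq:cartan}, and write $K\cap\calO=R[\pi^i\omega]$.
\begin{enumerate}[label=(\arabic*)]
\item We have $K\cap M=R[\pi^f\omega]$ with $f=\max(i-m,0)$.
\item Let $g\in D^\times$, write $K\cap g\calO g^{-1}=R[\pi^{i'}\omega]$, and
  put $f'=\max(i'-m,0)$. Then
  \[
    \Nr(g)\in\pi^{f'-f}R^\times\Nr(K^\times).
  \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $f\geq0$ by $K\cap M=R[\pi^f\omega]$, and put $x:=\pi^f\omega$. The
matrix $x$ is not scalar modulo $\pi$, since no element $(x-r)/\pi$ with
$r\in R$ lies in $K\cap M=R\oplus Rx$. From $\pi^mx\in\calO$ we get
$f\geq i-m$. It remains to show that $f>i-m$ forces $f=0$.

If $f>i-m$, then $\pi^{m-1}x\in\calO$, so $x\in F[\theta]+\pi M$. Since
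$R[\theta]$ is the maximal order of $F[\theta]$, we have
$F[\theta]\cap M=R[\theta]$. Therefore
\begin{equation}\label{eq:cong}
  x\equiv r+s\theta\pmod{\pi M}\qquad\text{for some }r,s\in R.
\end{equation}
Here $s$ is a unit, as $x$ is not scalar modulo $\pi$. Taking discriminants,
\[
  \pi^{2f}\delta(\omega)=\delta(x)\equiv s^2\delta(\theta)\not\equiv0\pmod\pi,
\]
and so $f=0$.

(2) As $x$ is not scalar modulo $\pi$, some nonzero vector of $k^2$ is not an
eigenvector of $x$. If $v\in R^2$ lifts it, then $v,xv$ is a basis of $R^2$.
The matrix $h$ with columns $v,\omega v$ thus has $\nu(\det h)=-f$, and
$h^{-1}\omega h$ is the companion matrix $C$ of the minimal polynomial of
$\omega$.

Put $\omega':=g^{-1}\omega g$. The field $g^{-1}Kg$ meets $\calO$ in
$R[\pi^{i'}\omega']$. Applying (1) and the preceding paragraph to it, we
obtain $h'$ with $\nu(\det h')=-f'$ and $h'^{-1}\omega'h'=C$. Then $gh'h^{-1}$
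commutes with $\omega$, so it lies in $K^\times$. Now take determinants.
\end{proof}

\begin{prop}\label{prop:local}
Suppose that $e(\calO)\neq0$. If $g\in D^\times$ satisfies
$K\cap g\calO g^{-1}=K\cap\calO$, then
$\Nr(g)\in\Nr(\calN(\calO))\Nr(K^\times)$.
\end{prop}

\begin{proof}
This is trivial if $\Nr(\calN(\calO))=F^\times$. Otherwise $\calO$ has the form
\eqref{eq:cartan} by Lemma~\ref{lem:normal}, and Lemma~\ref{lem:key}(2) with
$i'=i$ gives $\Nr(g)\in R^\times\Nr(K^\times)$. Finally,
$R^\times\subseteq\Nr(\calN(\calO))$.
\end{proof}

We return to the global notation.

\begin{thm}[{Xue--Yu \cite[Theorem~2.15]{XY}}]\label{thm:main}
Let $D$ be any quaternion algebra over a number field $F$, let $\scrG$ be any
genus of orders in $D$, and let $B$ be an order in a quadratic subfield $K$ of
$D$ satisfying \eqref{eq:star}. Denote by $S$ the finite set of primes $\grp$
that do not split in $K$ and have $e_\grp(\scrG)=0$. Then $B$ is optimally
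spinor selective for $\scrG$ exactly when
\[
  K\subseteq\Sigma_\scrG\qquad\text{and}\qquad
  \Nr(\calE_\grp)=\Nm_{K/F}(K_\grp^\times)\quad\text{for all }\grp\in S.
\]
When this is so,
\begin{enumerate}[label=(\arabic*)]
\item $\Delta(B,\calO)=\rho(\calO,\calO')|_K+\Delta(B,\calO')$ in $\Z/2\Z$ for
  all $\calO,\calO'\in\scrG$;
\item $B$ selects exactly half of the spinor genera in $\scrG$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $S$ is finite because $e_\grp(\scrG)=2$ for almost all $\grp$. By
Lemma~\ref{lem:global}, the criterion follows once we show that
$K\subseteq\Sigma$ implies $\Nr(\calE_\grp)\subseteq\Nr(K_\grp^\times)$ for each
$\grp\notin S$. If $\grp$ splits in $K$, the right side is $F_\grp^\times$.
Otherwise $K_\grp$ is a field and $e_\grp(\scrG)\neq0$. The group
$\Nr(\calN(\calO_{0,\grp}))$, placed at the $\grp$-component of
$\wh F^\times$, lies in $H=\ker\psi$. By \eqref{eq:cft2} it is contained in
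$\Nr(K_\grp^\times)$, and Proposition~\ref{prop:local} gives the required
inclusion.

Assertion (1) follows from \eqref{eq:delta} and the additivity of $\rho$. Also
by \eqref{eq:delta}, the selected spinor genera correspond to the subgroup
$\Gal(\Sigma/K)$ of index $2$ in $\Gamma$, which proves (2).
\end{proof}

\begin{rem}\label{rem:compare}
Lemma~\ref{lem:key}(1) has two predecessors. For an Eichler order and an
inert prime, it can be read off from the Bruhat--Tits tree as described in
\cite[\S3]{AAC}. There $\calO$ is a path of length $2m$ that lies in a ball of
radius $i$ and reaches its boundary, and our $M$ is the midpoint of the path.
For Eichler invariant $-1$, it replaces the repeated passage to minimal
overorders in \cite[Lemma~2.14]{XY}, each step of which rests on
\cite[Lemma~3.7]{Br90}.
\end{rem}

\section{Maclachlan's relative conductor formula beyond Eichler orders}
\label{sec:conductor}

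In this section we suppose that $K\subseteq\Sigma$ and that
$e_\grp(\scrG)\neq0$ for all $\grp$. By Theorem~\ref{thm:main}, every order in
$K$ satisfying \eqref{eq:star} is then selective. We compare the spinor genera
selected by two such orders.

Let $\calO\in\scrG$, and let $\grp$ be nonsplit in $K$. Lemma~\ref{lem:normal}
and the proof of Theorem~\ref{thm:main} give
\[
  O_{F_\grp}^\times\subseteq\Nr(\calN(\calO_\grp))\subseteq
  \Nr(K_\grp^\times)\neq F_\grp^\times.
\]
So $\Nr(K_\grp^\times)$ consists of the elements of even valuation, $\grp$ is
inert, and $\calO_\grp$ has the form \eqref{eq:cartan} for some $m=m_\grp$.
Since $M/\calO_\grp\simeq(O_F/\grp^{m_\grp})^2$, the exponent of $\grp$ in the
reduced discriminant of $\calO$ is $2m_\grp$. Let $i_\grp(B)$ be the exponent
of $\grp$ in the conductor $\mathfrak f(B)\subseteq O_F$, defined by
$B=O_F+\mathfrak f(B)O_K$, and put
\[
  \varepsilon(B):=\sum_{\grp\text{ inert in }K}\max\big(i_\grp(B)-m_\grp,\,0\big)
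  \ \in\ \Z/2\Z.
\]

\begin{thm}\label{thm:conductor}
Let $B,B'$ be orders in $K$ satisfying \eqref{eq:star}. For all
$\calO,\calO'\in\scrG$,
\[
  \Delta(B,\calO)=\varepsilon(B)+\varepsilon(B')+\rho(\calO,\calO')|_K
  +\Delta(B',\calO').
\]
\end{thm}

\begin{proof}
Choose $\calO_0$ and $\calO_0'=g\calO_0g^{-1}$ in $\scrG$ with $K\cap\calO_0=B$ and
$K\cap\calO_0'=B'$. By \eqref{eq:cft2} and Lemma~\ref{lem:key}(2),
\[
  \rho(\calO_0,\calO_0')|_K=\sum_{\grp\text{ inert in }K}\nu_\grp(\Nr(g_\grp))
  =\varepsilon(B)+\varepsilon(B')\quad\text{in }\Z/2\Z.
\]
Now add the identities \eqref{eq:delta} for $(B,\calO)$ and $(B',\calO')$, and use
the additivity of $\rho$.
\end{proof}

\begin{rem}
For Eichler orders, $i_\grp(B)\geq m_\grp$ at every inert prime. Indeed,
otherwise $\calO_\grp$ is nonmaximal and \eqref{eq:cong} holds with
$x=\omega$. This is impossible: modulo $\grp$, the characteristic polynomial
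of $\omega$ is irreducible, while that of any element $\theta$ of a nonmaximal
Eichler order splits. Hence $\varepsilon(B)+\varepsilon(B')$ is the Artin symbol
of the relative conductor $\mathfrak f(B')^{-1}\mathfrak f(B)$ in $K/F$, and we
recover \cite[Theorem~3.3]{Mac} and \cite[Theorem~3.2]{XY}.

For Eichler invariant $-1$, the maximum in the definition of $\varepsilon$
cannot be dropped. If $m\geq2$, then in the notation of the proof of
Lemma~\ref{lem:normal}, both $\theta$ and $\theta+\pi^{m-1}\sigma$ generate the
ring of integers of an unramified quadratic subfield. They give $i=0$ and
$i=1$ respectively, and $f=0$ in both cases.
\end{rem}

\end{document}
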